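# Direction and frequency of spiral waves in diffusively coupled slow-fast FitzHugh-Rinzel neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the FitzHugh-Rinzel medium in which the voltage is the only diffusing variable. Mondal et al. computed its amplitude equation for one set of parameters and inferred that antispirals appear near the Hopf points. We obtain this equation in closed form for all parameters and show that the antispiral condition fails at every supercritical Hopf point, including theirs. We then replace this local, formal test by theorems about the full system. The main one holds for every current, diffusion coefficient and amplitude: an $m$-armed rotating wave oscillates below the Hopf frequency and propagates outward at its core. In the far field, every wave train with opposite phase and group velocities and frequency near the Hopf frequency is unstable, whatever the current. Finally, we find the sharp diffusion threshold for rotating waves with $m$-fold symmetry on a disc.

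**Whether a spiral sends its waves outward or draws them inward is usually decided by an expansion at the onset of oscillations. For FitzHugh-Rinzel neurons coupled through the voltage, an exact balance between the harmonics of the signal decides the question at the core, at any distance from onset. The waves there travel outward.**

## 1. Introduction

Rotating waves organize activity in many excitable and oscillatory media, including the cortex [1]. Usually their crests move away from the center. Antispirals, whose crests move toward it, were observed in a chemical medium by Vanag and Epstein [2] and related to the complex Ginzburg-Landau equation (CGLE) by Gong and Christini [3].

Nicola, Brusch and Bär [4] characterized antispirals by outward group velocity and inward phase velocity, and gave the criterion for them near a Hopf bifurcation. Their analysis of the FitzHugh-Nagumo and Brusselator models near onset led them to suggest that antispirals require a diffusing inhibitor. This is the earlier work closest to ours.

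The FitzHugh-Rinzel (FHR) model [5] adds a slow variable to the FitzHugh-Nagumo model. Mondal et al. [6] studied it with diffusion in the voltage alone. They simulated multi-arm spirals and computed the CGLE coefficients $\alpha,\beta$ for one parameter set. From $\alpha+\beta>0$ they concluded that antispirals exist near both Hopf points.

Rigorous results on planar spirals include their construction near onset for small $|\alpha-\beta|$ [7, 8] and a general spectral theory [9]. On discs, branches of spirals are known for the CGLE [10, 11]. For the FitzHugh-Nagumo system, wave trains have been analyzed in the slow-fast limit [12, 13]. To our knowledge, none of this work determines the direction of an FHR spiral of arbitrary amplitude.

Here we establish four results.

1. At every supercritical Hopf point, $\alpha>\beta$ (Proposition 4.1). The antispiral condition is $\beta>\alpha$, so the conclusion of [6] is reversed.
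2. Every $m$-armed rotating wave is outward at its core, with an exact formula for the wavenumber there (Theorem 4.2). No small parameter is involved. This proves a form of the suggestion in [4] at all amplitudes.
3. An antispiral in the far-field sense of [4] is unstable if its frequency is close to the Hopf frequency. For currents near a supercritical Hopf point, no such antispiral exists (Theorem 3.2 and Corollary 4.3).
4. On a disc, rotating waves with $m$-fold symmetry exist for some current exactly when the diffusion coefficient is below an explicit threshold (Theorem 4.4).

Our main tool is a spatially extended version of Groszkowski's balance of harmonics for electronic oscillators [14]. We also use a multiplier of Popov's type [15], the exchange-of-stability argument of Crandall and Rabinowitz [16], and the $S^1$-equivariant degree [17].

Section 2 reduces the model to one equation and derives the balance law. Section 3 treats the cable and its wave trains. Section 4 treats the amplitude equation and rotating waves, and Section 5 discusses the scope of the results.

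## 2. The FHR model

We study

$$
\begin{aligned}
u_t&=f(u)-v+w+I+D\nabla^2u,\qquad f(u)=u-u^3/3,\\
v_t&=\delta(a+u-bv),\\
w_t&=\mu(c-u-w),
\end{aligned}\tag{1}
$$

with $\delta,b,\mu,D>0$ and real $a,c,I$. The *standard parameters* are those of [6]: $\delta=0.08$, $a=0.7$, $b=0.8$, $\mu=0.002$, $c=-0.775$. The voltage $u_0$ of the unique fixed point solves

$$u_0^3/3+u_0/b=I_0,\qquad I_0=I-a/b+c.$$

A *periodic solution with frequency $\omega>0$* is a bounded classical solution with period $2\pi/\omega$ in time. We write $\langle\cdot\rangle$ for the time average and set

$$u=\sum_n\hat u_n(x)e^{in\omega t},\qquad \bar u=\langle u\rangle,\qquad \tilde u=u-\bar u.$$

Up to constants, $v$ and $w$ are time convolutions of $u$, so they are as regular as $u$. Parabolic estimates then show that $u$ is smooth. On the line or the plane, all its derivatives are bounded.

Eliminating $v$ and $w$ gives the equivalent equation

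$$
Y(\partial_t)u-D\nabla^2u=f(u)+I_0,\qquad Y(s)=s+\frac{\delta}{s+\delta b}+\frac{\mu}{s+\mu}.\tag{2}
$$

Here $Y(\partial_t)$ multiplies $\hat u_n$ by $Y(in\omega)$. For real $\nu$ we have $Y(i\nu)=G(\nu)+iB(\nu)$, where

$$
G(\nu)=\frac{\delta^2b}{\nu^2+\delta^2b^2}+\frac{\mu^2}{\nu^2+\mu^2},\quad B(\nu)=\nu\,(1-S(\nu)),\quad S(\nu)=\frac{\delta}{\nu^2+\delta^2b^2}+\frac{\mu}{\nu^2+\mu^2}.\tag{3}
$$

### 2.1 Hopf bifurcations of the single FHR model

We assume $S(0)>1$, which holds whenever $\mu\le1$. Since $S$ decreases strictly to zero on $(0,\infty)$, there is a unique $\omega_H>0$ with $S(\omega_H)=1$. Put $\sigma=G(\omega_H)$. Both numbers depend only on $\delta,b,\mu$.

**Lemma 2.1.** *The function $B$ is negative on $(0,\omega_H)$ and positive on $(\omega_H,\infty)$. For $\nu\ge\omega_H$ we have $\operatorname{Re}Y'(i\nu)=B'(\nu)>0$. Moreover, there is $\tau>0$ such that*

$$G(\nu)+\tau\nu B(\nu)\ge\sigma\quad\text{for all real }\nu.\tag{4}$$

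*Proof.* The first statements follow from (3) and $B'=1-S-\nu S'$. Both $G$ and $\nu B$ are convex functions of $\nu^2$. At $\omega_H^2$ their derivatives are negative and positive, respectively. Choose $\tau>0$ so that the derivative of $G+\tau\nu B$ vanishes there. By convexity this point is a minimum, and the value there is $\sigma$. ∎

Let $L(s)=Y(s)-1+u_0^2$. The dispersion relation of the fixed point is $L(\lambda)+Dk^2=0$, and $L(0)=u_0^2+1/b>0$. A mode is therefore neutral exactly when

$$\lambda=\pm i\omega_H,\qquad Dk^2=\kappa_0:=1-\sigma-u_0^2.$$

If $\sigma<1$, the single neuron has two Hopf points, at $u_0=\pm u_H$ with $u_H^2=1-\sigma$. We assume $\sigma<1$ whenever we mention them. The standard parameters give $\omega_H\approx0.2793$, $\sigma\approx0.0624$, and the currents $0.137$ and $3.163$ found in [6].

### 2.2 A balance law for periodic solutions

Define the *wave flux*

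$$\mathbf F=-D\langle u_t\nabla u\rangle.$$

For a traveling wave $u=U(\omega t-kx)$ it equals $D\omega k\langle U'^2\rangle$, so it points in the direction in which the crests move. On a disc with zero-flux boundary condition, or for spatially periodic solutions, $[\![\cdot]\!]$ denotes the average over space and time.

**Lemma 2.2.** *Every periodic solution satisfies*

$$
\nabla\cdot\mathbf F=-Q,\qquad Q=2\sum_{n\ge1}n\omega B(n\omega)|\hat u_n|^2=\Big\langle u_t^2-\frac{v_t^2}{\delta}-\frac{w_t^2}{\mu}\Big\rangle.\tag{5}
$$

*If $\omega\ge\omega_H$, then $Q\ge0$, and $Q\equiv0$ only if $u_t\equiv0$. Under zero-flux or periodic boundary conditions, $[\![Q]\!]=0$ and*

$$
\sum_{n\ne0}G(n\omega)[\![\,|\hat u_n|^2]\!]+D[\![\,|\nabla\tilde u|^2]\!]+\tfrac16[\![\tilde u^2(u^2+\bar u^2)]\!]\le[\![\tilde u^2]\!],\tag{6}
$$

$$
D[\![\,|\nabla\tilde u|^2]\!]+\tfrac16[\![\tilde u^2(u^2+\bar u^2)]\!]\le(1-\sigma)[\![\tilde u^2]\!].\tag{7}
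$$

*Proof.* Multiply (2) by $u_t$ and average in time. The terms $u_t(f(u)+I_0)$ and $\nabla u_t\cdot\nabla u$ are time derivatives and drop out. Parseval's identity gives (5).

Let $\omega\ge\omega_H$. All weights in $Q$ are then nonnegative, and those with $n\ge2$ are positive. If $Q\equiv0$, only the harmonics $0,\pm1$ remain. The third Fourier coefficient of (2) becomes $0=-\hat u_1^3/3$, so $u_t\equiv0$.

Integrating (5) gives $[\![Q]\!]=0$. For (6), multiply (2) by $\tilde u$, average, and use

$$\tilde u(u^3-\bar u^3)=\tilde u^2(u^2+u\bar u+\bar u^2)\ge\tfrac12\tilde u^2(u^2+\bar u^2).$$

Adding $\tau[\![Q]\!]=0$ to (6) and applying (4) gives (7). ∎

## 3. Diffusively coupled FHR neurons in one dimension

We begin with a bound that covers all wave trains and all other periodic patterns on the cable.

**Theorem 3.1.** *A periodic solution of (1) on the line with $u_t\not\equiv0$ has $\omega<\omega_H$.*

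*Proof.* Suppose $\omega\ge\omega_H$. By (5), the bounded function $\mathbf F(x)$ is nonincreasing and $Q$ is integrable. Translate the solution by $x_j\to+\infty$ or $x_j\to-\infty$. A subsequence converges locally, with all derivatives, to a periodic solution with $Q\equiv0$. By Lemma 2.2 this limit is stationary, so its flux vanishes. Hence $\mathbf F(\pm\infty)=0$, and monotonicity gives $\mathbf F\equiv0$. Thus $Q\equiv0$ and $u_t\equiv0$. ∎

### 3.1 Instability of antiwaves

A *wave train* is a solution with $u=u_0+y(\xi)$ and $\xi=\omega t-kx$, where $y$ is nonconstant and $2\pi$-periodic and $\kappa=Dk^2>0$. Its profile solves

$$
L(\omega\partial_\xi)y-\kappa y''=N(y),\qquad N(y)=-u_0y^2-y^3/3.\tag{8}
$$

We call it an *antiwave* if it belongs to a $C^1$ family $\kappa\mapsto(y,\omega)\in H^2\times\mathbb R$ of wave trains, at fixed $I$, and has $d\omega/d\kappa<0$. Its phase and group velocities are then opposite. Antiwaves form the far field of antispirals [4].

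Write $M_n=L(in\omega)+\kappa n^2$ and

$$
\Gamma=1-\frac{4u_0^2}{M_0}-\frac{2u_0^2}{M_2}.\tag{9}
$$

Let $\Gamma_H$ be the value of $\Gamma$ at $\omega=\omega_H$, $\kappa=0$, $u_0^2=u_H^2$, and put $g=\Gamma_H/Y'(i\omega_H)$. This is the cubic coefficient of the Hopf normal form (see Section 4.1), so the Hopf points are supercritical when $\operatorname{Re}g>0$.

**Theorem 3.2.** *There is $\omega_1<\omega_H$, depending only on $\delta,b,\mu$, with the following properties.*

*(i) For all $a,c,I,D$, every antiwave with $\omega>\omega_1$ is unstable. The linearization about it has a nonzero solution $e^{\lambda t}\phi(\xi)$ with $\lambda>0$ and $\phi$ $2\pi$-periodic.*

*(ii) If $\operatorname{Re}g>0$ and $I$ is sufficiently close to a Hopf point, there is no antiwave with $\omega>\omega_1$.*

*Proof.* All constants depend only on $\delta,b,\mu$. By Theorem 3.1 we may assume $\frac23\omega_H\le\omega<\omega_H$. Then $B(n\omega)\ge n/C$ for $n\ge2$. We move $\omega_1$ closer to $\omega_H$ as needed.

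*Step 1: the amplitude is small.* Shift the phase so that $A:=\hat y_1\ge0$. The identity $[\![Q]\!]=0$ reads

$$
-B(\omega)A^2=\sum_{n\ge2}nB(n\omega)|\hat y_n|^2.\tag{10}
$$

Hence the part $h$ of $y$ formed by the harmonics $|n|\ge2$ satisfies $\|h\|_{H^1}\le C(\omega_H-\omega)^{1/2}A$. In particular $A>0$.

Inequality (7) gives $\kappa<1$ and $\bar u^2\le6$. Since $\tilde u^2\le2(u^2+\bar u^2)$, it also gives $\langle\tilde u^4\rangle\le12\langle\tilde u^2\rangle$, and so $\langle\tilde u^2\rangle\le12$. Therefore $|u|\le C$. The average of (2) then bounds $I_0$ and $u_0$.

The third Fourier coefficient of (8) is $M_3\hat y_3=-A^3/3+O(\|h\|_{H^1})$. Consequently

$$A^2\le C(\omega_H-\omega)^{1/2}.$$

The average of (2) gives $\bar u^3/3+\bar u/b=I_0+O(A^2)$. Thus $\bar u-u_0=O(A^2)$ and $\|y\|_{H^1}\le CA$.

*Step 2: the profile.* Let $\Pi$ project onto the harmonics $\pm1$, and let $P=1-\Pi$. We identify the range of $\Pi$ with $\mathbb C$ through the coefficient of $e^{i\xi}$. Let $M$ be the operator with multipliers $M_n$. For $n\ne\pm1$ we have $|M_n|\ge(1+|n|)/C$, so $M^{-1}P$ gains one derivative, uniformly in $\kappa$.

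Set $y_*=2A\cos\xi$ and $\eta=|u_0|A^2+A^3$. From $Py=M^{-1}PN(y)$ we get $\|Py\|_{H^2}\le C\eta$. Hence $N(y)=N(y_*)+O(A\eta)$, and in $H^1$

$$
Py=y^{(2)}+y^{(3)}+O(A\eta),\qquad y^{(2)}=-u_0M^{-1}y_*^2,\quad y^{(3)}=-\tfrac13M^{-1}Py_*^3.\tag{11}
$$

The coefficients of $y^{(2)}$ at $n=0$ and $n=2$ are $-2u_0A^2/M_0$ and $-u_0A^2/M_2$. The coefficient of $y^{(3)}$ at $n=3$ is $-A^3/(3M_3)$. The first Fourier coefficient of (8) now gives

$$M_1=-\Gamma A^2+O(A^3).\tag{12}$$

*Step 3: the eigenvalue problem.* After elimination of $v$ and $w$, the eigenvalue problem is $T(\lambda)\phi=0$, where

$$T(\lambda)=L(\lambda+\omega\partial_\xi)-\kappa\partial_\xi^2-N'(y).$$

Fix a small $\lambda_0>0$ and let $\lambda$ be real with $|\lambda|\le\lambda_0$. The multipliers differ from $M_n$ by $O(\lambda_0)$, and $N'(y)=O(A)$. Hence $PT(\lambda)P$ is invertible on the range of $P$, with inverse uniformly bounded from $L^2$ to $H^1$. Define

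$$\ell(\lambda)=\Pi-\Pi T(\lambda)P\,(PT(\lambda)P)^{-1}P,\qquad E(\lambda)=\ell(\lambda)T(\lambda)\Pi.$$

Then $\ell(\lambda)=\Pi+O(A)$ on $L^2$, and

$$\ell(\lambda)T(\lambda)=E(\lambda)\Pi.\tag{13}$$

The real $2\times2$ matrix $E(\lambda)$ is smooth in $\lambda$, and it is singular exactly when $T(\lambda)$ has a kernel. Up to $O(A)$, it is multiplication by $Y(\lambda+i\omega)-Y(i\omega)$, by (12). Since $Y'(i\omega_H)\neq0$, we have $\det E(\lambda_0)>0$. Also $E(0)=O(A)$.

Put

$$p=A^{-1}\ell(0)Y'(\omega\partial_\xi)y'=iY'(i\omega)+O(A),\qquad q=A^{-1}\ell(0)y''=-1+O(A).$$

As vectors in $\mathbb R^2$ they satisfy

$$\det(q,p)=-B'(\omega)+O(A)\le-1/C.\tag{14}$$

We have $T(0)y'=0$ and $\Pi y'=iA$. Applying (13) to $y'$ and differentiating at $\lambda=0$ gives $E(0)i=0$ and $E'(0)i=p$.

*Step 4: variation along the family.* Let a dot denote $d/d\kappa$. Differentiating (8) gives

$$T(0)\dot y=y''-\dot\omega\,Y'(\omega\partial_\xi)y'.$$

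By adding a multiple of $y'$ to $\dot y$, we may assume that $\Pi\dot y=\dot A$ is real. Applying $\ell(0)$ gives $\dot A\,E(0)1=A(q-\dot\omega p)$, so $\dot A\ne0$ by (14).

Set $z=A\dot y/\dot A$, $\omega^*=A\dot\omega/\dot A$ and $\kappa^*=A/\dot A$. These are derivatives with respect to $\ln A$. They satisfy $\Pi z=y_*$ and

$$
T(0)z=\kappa^*y''-\omega^*Y'(\omega\partial_\xi)y',\qquad E(0)1=\kappa^*q-\omega^*p.\tag{15}
$$

By (14), both $\kappa^*$ and $\omega^*$ are $O(A)$. Moreover,

$$\det E(0)=0,\qquad(\det E)'(0)=\det(E(0)1,p)=\kappa^*\det(q,p).$$

If $\kappa^*>0$, then $\det E$ is negative just to the right of $0$, so it has a zero in $(0,\lambda_0)$. Since $\dot\omega=\omega^*/\kappa^*$, part (i) follows once we show that $\omega^*<0$.

*Step 5: the frequency decreases with the amplitude.* We have $N'(y)y_*=-2u_0y_*^2-y_*^3+O(A\eta)$. The $P$-component of the right side of the first equation in (15) is $O(A\eta)$ in $L^2$. Hence, in $H^1$,

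$$Pz=2y^{(2)}+3y^{(3)}+O(A\eta).\tag{16}$$

Differentiate (10) with respect to $\ln A$ and subtract twice (10). With (11) and (16), this gives

$$
\begin{aligned}
-\omega^*\sum_{n\ge1}n^2B'(n\omega)|\hat y_n|^2
&=2\sum_{n\ge2}nB(n\omega)\operatorname{Re}\big[\overline{\hat y_n}\,(\hat z_n-\hat y_n)\big]\\
&=\frac{4B(2\omega)}{|M_2|^2}u_0^2A^4+\frac{4B(3\omega)}{3|M_3|^2}A^6+O(A\eta^2).
\end{aligned}
$$

The right side is at least $\eta^2/C$ for small $A$. The sum on the left is positive for $\omega$ near $\omega_H$, by Lemma 2.1. Thus $\omega^*<0$, which proves (i).

*Step 6: proof of (ii).* By (11) and (16), the first Fourier coefficient of $N'(y)z$ is $-3\Gamma A^3+O(A^4)$. Together with (12) and (15), this gives $\kappa^*+i\omega^*Y'(i\omega)=-2\Gamma A^2+O(A^3)$. Therefore

$$
\kappa^*\operatorname{Re}\frac1{Y'(i\omega)}=-2A^2\operatorname{Re}\frac{\Gamma}{Y'(i\omega)}+O(A^3).\tag{17}
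$$

As $\omega\to\omega_H$ and $u_0^2\to u_H^2$, equation (12) gives $\kappa\to0$, so $\Gamma/Y'(i\omega)\to g$. If $\operatorname{Re}g>0$, it follows that $\kappa^*<0$ and hence $\dot\omega>0$. ∎

Part (i) is not vacuous. For the standard parameters and $I=0.2$, formula (9) at $(\omega_H,\kappa_0)$ gives $\Gamma\approx-1.80+3.93i$, while $Y'(i\omega_H)\approx1.903+0.425i$. By (17), the small wave trains that bifurcate there are antiwaves.

## 4. Diffusively coupled FHR neurons in two dimensions

### 4.1 Amplitude equations

Near a Hopf point, write $u=u_0+We^{i\omega_Ht}+\text{c.c.}+\cdots$ with slowly varying $W$. The mean and the second harmonic are as in (11). The usual formal expansion of the first harmonic gives

$$
Y'(i\omega_H)\,W_t=\kappa_0W+D\nabla^2W-\Gamma_H|W|^2W,\qquad
\Gamma_H=1-\frac{4u_H^2}{u_H^2+1/b}-\frac{2u_H^2}{Y(2i\omega_H)-\sigma}.
$$

None of our theorems relies on the validity of this expansion. Put $d=1/Y'(i\omega_H)$, so that $g=d\,\Gamma_H$. For $\operatorname{Re}g>0$ and $\kappa_0>0$, rescaling and removing a uniform rotation give the form used in [6]:

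$$
W_t=W-(1+i\alpha)|W|^2W+(1+i\beta)\nabla^2W,\qquad\alpha=\frac{\operatorname{Im}g}{\operatorname{Re}g},\quad\beta=\frac{\operatorname{Im}d}{\operatorname{Re}d}.\tag{18}
$$

A plane wave of (18) with wavenumber $k$ has frequency $-\alpha+(\alpha-\beta)k^2$. This is a small correction to the positive carrier frequency $\omega_H$, so antiwaves require $\beta>\alpha$.

This is the criterion $c_1+c_3>0$ of [4]. The cubic term there is $-(1-ic_3)|W|^2W$, so $c_1=\beta$ and $c_3=-\alpha$. The test $\alpha+\beta>0$ in [6] has the wrong sign for $\alpha$.

**Proposition 4.1.** *At every supercritical Hopf point of the FHR model,*

$$\alpha-\beta=\frac{2u_H^2\,B(2\omega_H)}{B'(\omega_H)\,|Y(2i\omega_H)-\sigma|^2\,\operatorname{Re}g}>0.$$

*Proof.* We have $\alpha-\beta=\operatorname{Im}(g\bar d)/(\operatorname{Re}g\operatorname{Re}d)$. Here $g\bar d=|d|^2\Gamma_H$ and $\operatorname{Re}d=|d|^2B'(\omega_H)$. Also $\operatorname{Im}\Gamma_H=2u_H^2B(2\omega_H)/|Y(2i\omega_H)-\sigma|^2$. The sign follows from Lemma 2.1. ∎

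The standard parameters give $\Gamma_H\approx-0.214+4.477i$, $\alpha\approx5.77$ and $\beta\approx-0.223$. The last two values agree with those of [6], but they predict ordinary spirals.

The direction of a CGLE spiral can also be read at its core. If $W=\rho(r)e^{i(\nu t-m\theta+\chi(r))}$ solves (18) and approaches a plane wave of amplitude $\rho_\infty$, then

$$(r\rho^2\chi')'=\frac{\alpha-\beta}{1+\beta^2}\,r\rho^2(\rho^2-\rho_\infty^2).$$

For the usual spirals with increasing $\rho$ [18], $\chi'$ therefore has the sign of $\beta-\alpha$ at every radius. Such an antispiral is inward all the way to its core. We now exclude this behavior in the full system.

### 4.2 Results

A *rotating wave of order $m\ge1$* is a periodic solution of (1) with $u_t\not\equiv0$ that depends only on $r$ and $\psi=\omega t-m\theta$. Mirror images are treated in the same way. The domain is a disc with zero-flux boundary condition, or the plane. On the plane we require that the wave does not die out, that is, $u_t\not\to0$ as $r\to\infty$.

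The Fourier coefficients have the form $\hat u_n=U_n(r)e^{-inm\theta}$. By smoothness,

$$U_1(r)=r^m\big(\zeta+\zeta_2r^2+O(r^4)\big),$$

and this expansion may be differentiated. The part $h$ of $u$ formed by the harmonics $|n|\ge2$ satisfies $h,h_t=O(r^{2m})$.

We call the wave *$m$-armed* if $\zeta\ne0$, so that exactly $m$ crests meet at the center. For $m=1$ this means $\nabla u(0,t)\ne0$. The local radial wavenumber is $k(r)=-(\arg U_1)'$, and $F(r)$ denotes the radial component of $\mathbf F$. Both are positive for outward propagation.

**Theorem 4.2.** *For all parameters, every rotating wave has $\omega<\omega_H$. If it is $m$-armed, then as $r\to0$,*

$$
k(r)=\frac{\omega\,(S(\omega)-1)}{2(m+1)D}\,r+O(r^3),\qquad
F(r)=\frac{\omega^2(S(\omega)-1)}{m+1}\,|\zeta|^2r^{2m+1}+O(r^{2m+3}).\tag{19}
$$

*Both leading coefficients are positive. Hence every $m$-armed rotating wave, of any amplitude, propagates outward at its core.*

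*Proof.* On a disc, $[\![Q]\!]=0$, so Lemma 2.2 excludes $\omega\ge\omega_H$.

On the plane, choose $r_j\to\infty$ such that $\max_t|u_t|$ at the points $(r_j,0)$ stays away from zero. A subsequence of the translates centered at these points converges locally, with all derivatives, to a nonstationary periodic solution. The function $x_1u_{x_2}-x_2u_{x_1}=u_\theta=-(m/\omega)u_t$ is bounded, so the limit is independent of $x_2$. Theorem 3.1 gives $\omega<\omega_H$. In both cases $S(\omega)>1$.

For the core, use $f(u)=f(\bar u)+f'(\bar u)\tilde u-\bar u\tilde u^2-\tilde u^3/3$. Every contribution of $\tilde u^2$ to the first harmonic contains a factor $h$ and is $O(r^{3m})$. The term $\tilde u^3$ is also $O(r^{3m})$. Since $3m\ge m+2$ and $\bar u(r)=\bar u(0)+O(r^2)$, the first Fourier coefficient of (2) reads

$$D\Big(U_1''+\frac{U_1'}r-\frac{m^2U_1}{r^2}\Big)=\big[Y(i\omega)-f'(\bar u(0))\big]\zeta r^m+O(r^{m+2}).$$

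Comparing coefficients of $r^m$ gives

$$4(m+1)D\,\zeta_2/\zeta=Y(i\omega)-f'(\bar u(0)).$$

The nonlinearity enters only the real part. Thus $\operatorname{Im}(\zeta_2/\zeta)=B(\omega)/(4(m+1)D)$, which gives the formula for $k$.

Finally, (5) gives

$$(rF)'=-rQ=-2\omega B(\omega)|\zeta|^2r^{2m+1}+O(r^{2m+3}),$$

because the higher harmonics contribute $O(r^{4m})$ to $Q$. Integration gives the formula for $F$. ∎

The same proofs apply when $f$ is any polynomial of degree at least two and $Y(s)=s+\sum_jw_j/(s+p_j)$, with finitely many $w_j,p_j>0$. In Lemma 2.2 one uses the harmonic equal to the degree of $f$. In particular, Theorem 4.2 holds for the FitzHugh-Nagumo system without inhibitor diffusion.

Following [4], call a rotating wave on the plane a *far-field antispiral* if

$$u-u_0-y\big(\omega t-m\theta-k_\infty r+\chi(r)\big)\to0\quad\text{uniformly as }r\to\infty,$$

where $\chi'\to0$, $k_\infty<0$, and $y$ is an antiwave with frequency $\omega$ and wavenumber $k_\infty$.

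**Corollary 4.3.** *(i) In an $m$-armed far-field antispiral, the flux $F$ changes sign at a positive radius.*

*(ii) Every far-field antispiral with $\omega>\omega_1$ is linearly unstable: its linearized period map $\Phi$ on bounded continuous functions has spectral radius greater than one.*

*(iii) For $I$ near a supercritical Hopf point, there is no far-field antispiral with $\omega>\omega_1$.*

*Proof.* Choose $r_j\to\infty$ with $-k_\infty r_j+\chi(r_j)\in2\pi\mathbb Z$. The translates of $u$ centered at $(r_j,0)$ converge to $u_0+y(\omega t-k_\infty x_1)$. Since all derivatives are bounded, they converge locally as well. Hence $F(r_j)\to D\omega k_\infty\langle y'^2\rangle<0$, and (i) follows from (19).

For (ii), take as initial data the unstable mode of Theorem 3.2, translated to $(r_j,0)$. The coefficients of the translated linearized systems converge pointwise and boundedly. By dominated convergence in the Duhamel series, their solutions converge pointwise to the growing mode. Thus $\|\Phi^n\|\ge e^{2\pi n\lambda/\omega}$ for every $n$.

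Part (iii) follows from Theorem 3.2(ii). ∎

We turn to existence. On the disc of radius $R$, let $\Lambda_m=(j'_{m,1}/R)^2$, where $j'_{m,1}$ is the first positive zero of the derivative of the Bessel function $J_m$. Define $\nu_0>0$ by $G(\nu_0)=1$.

We use the following case of the global bifurcation theorem in [17]. Let $S^1$ act orthogonally on a real Hilbert space $X$, with fixed subspace $X_0$ and first isotypical component $X_1$. Let $K:X\times\mathbb R^2\to X$ be equivariant, $C^1$ and completely continuous, with $K(0,\cdot)=0$. Suppose that $1-K_y(0,\mathbf p)$ is always invertible on $X_0$, and is invertible on $X$ outside a discrete set of singular points $\mathbf p$. Let $\gamma(\mathbf p)$ be the winding number, around such a point, of the determinant of a finite-dimensional reduction of this operator on $X_1$. Then:

- If $\gamma(\mathbf p)\neq0$, the point $(0,\mathbf p)$ lies in the closure of the set of nonzero solutions of $y=K(y,\mathbf p)$.
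- A bounded component of that closure contains finitely many points $(0,\mathbf p)$, and their numbers $\gamma$ sum to zero.

**Theorem 4.4.** *(i) A rotating wave of order $m$ on the disc satisfies*

$$D\Lambda_m<1-\sigma,\qquad\nu_0\,m\sqrt D/R<\omega<\omega_H.$$

*(ii) Let $I$ lie strictly between the Hopf points. A rotating wave of order $m$ exists whenever $D\Lambda_m<\kappa_0$ and $\kappa_0/D$ is not a Neumann eigenvalue of the disc. There are $m$-armed waves with $(\omega,D)$ arbitrarily close to $(\omega_H,\kappa_0/\Lambda_m)$.*

*Consequently, a rotating wave of order $m$ exists for some current if and only if $D\Lambda_m<1-\sigma$. When $\sigma<1$, the bound $\omega<\omega_H$ is sharp.*

*Proof.* (i) The function $\tilde u$ has angular orders at least $m$, so $[\![\,|\nabla\tilde u|^2]\!]\ge\Lambda_m[\![\tilde u^2]\!]$. Inequality (7) gives $D\Lambda_m<1-\sigma$.

Next, $|\nabla\hat u_n|^2\ge n^2m^2R^{-2}|\hat u_n|^2$. By (6), some $n\ge1$ satisfies $G(n\omega)+Dn^2m^2/R^2<1$. Hence $n\omega>\nu_0$ and $n<R/(m\sqrt D)$, which gives the lower bound on $\omega$. The upper bound is part of Theorem 4.2.

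(ii) Let $X$ consist of the $H^1$ functions on the disc that are invariant under rotation by $2\pi/m$. The circle acts by shifting $\psi=-m\theta$. With the Neumann Laplacian and $\mathbf p=(\ln\omega,\ln D)$, set

$$K(y,\mathbf p)=(1-\nabla^2)^{-1}\Big[y+D^{-1}\big(N(y)-L(\omega\partial_\psi)y\big)\Big].$$

The bracket is a $C^1$ map into $L^2$, bounded on bounded sets. Hence $K$ is $C^1$ and completely continuous, and it is clearly equivariant. Its fixed points are smooth by elliptic regularity.

A radial fixed point solves $-D\nabla^2y+y/b+((u_0+y)^3-u_0^3)/3=0$, and multiplication by $y$ shows that it vanishes. Every nonzero fixed point therefore gives a rotating wave. For any fixed point, $G>0$ implies

$$D\|\nabla y\|_{L^2}^2\le\int y\,\big(f(u_0+y)-f(u_0)\big)\le C-C^{-1}\|y\|_{L^4}^4,$$

with $C$ depending on $u_0$ and $R$. Together with (i), this bounds the nonzero solutions in $X\times\mathbb R^2$ as long as $D$ stays away from zero.

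On a Neumann eigenfunction with eigenvalue $\Lambda$ and angular factor $e^{in\psi}$, $n\ge0$, the operator $1-K_y(0,\mathbf p)$ acts as multiplication by

$$\frac{L(in\omega)+D\Lambda}{D(1+\Lambda)}.$$

This is positive for $n=0$. For $n\ge1$ it vanishes exactly when $n\omega=\omega_H$ and $D\Lambda=\kappa_0$, so the singular set is discrete. For $n=1$ the eigenvalues $\Lambda$ are simple, and at a zero the numerator has Jacobian $-\Lambda B'(\omega_H)<0$ with respect to $(\omega,D)$. Thus all nonzero numbers $\gamma$ have the same sign, and $\gamma\ne0$ at $(\omega_H,\kappa_0/\Lambda_m)$.

The component through this point is therefore unbounded, so $D$ approaches zero on it. Being connected, it meets every $D<\kappa_0/\Lambda_m$. It can meet $y=0$ only where $\kappa_0/D$ is an eigenvalue. This proves existence.

Now let nonzero solutions approach the bifurcation point. By compactness and elliptic regularity, a subsequence of $y/\|y\|_{H^1}$ converges with all derivatives to a nonzero kernel element. That element is the real part of a complex multiple of $J_m(\sqrt{\Lambda_m}\,r)e^{i\psi}$. These waves are therefore eventually $m$-armed.

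Finally, $\kappa_0$ takes every value in $(0,1-\sigma]$ as $I$ varies between the Hopf points. With (i), this gives the stated equivalence. ∎

The currents $I=0.2$, $0.43$ and $0.5$ simulated in [6] have $\kappa_0\approx0.0556$, $0.2556$ and $0.3150$. These numbers appear there as linear stability thresholds. By Theorem 4.4, they also guarantee nonlinear rotating waves of any prescribed order for all sufficiently small $D$ outside a discrete set.

## 5. Conclusions and Discussion

When only the voltage diffuses, the FHR medium does not produce antispirals at a supercritical Hopf bifurcation, for any choice of parameters. The reason is the balance law (5). Higher harmonics push the frequency of a rotating wave below $\omega_H$, and below $\omega_H$ the first harmonic is a source of wave flux. The first harmonic dominates at the core, so the waves leave it outward at every amplitude.

The results have the following limits.

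- Theorem 4.2 concerns rigid rotation with $\zeta\neq0$. It does not cover meandering spirals, degenerate cores, or irregular many-spiral states on a grid, such as those shown in [6].
- Far-field antispirals with $\omega\le\omega_1$ are not excluded, and we have not computed $\omega_1$. An $m$-armed one must reverse direction between its core and its far field. Whether such a wave can be stable remains open.
- Theorem 4.4 does not address stability. Away from the bifurcation point, it guarantees $m$-fold symmetry rather than exactly $m$ arms.

## Data availability

This work involves no data or simulations. The decimal values are evaluations of the stated formulas.
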